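\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Quot}{\mathsf{Quot}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}

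\begin{document}
\title{Logarithmic Quot spaces, descent, and hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kennedy-Hunt and Ranganathan that the
logarithmic Quot space of a simple normal crossings pair, with fixed Hilbert
polynomial, is of finite type and proper.

The proof has two parts. First, a transverse quotient descends to any polyhedral
decomposition on whose cells its initial degenerations are constant. This follows
from the theorem on formal functions. Second, such a decomposition can be cut out
by boundedly many hyperplanes with bounded slopes. The hyperplanes are found by one
descending induction, whose only numerical input is the Hilbert polynomial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Context}
Let $X$ be a smooth projective variety with a simple normal crossings divisor $D$.
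A family of quotient sheaves transverse to $D$ can have a limit that is not
transverse. Transversality is restored by letting $X$ degenerate to an
{\it expansion}
\[
X_\Gamma\to X,
\]
a reducible variety built from a polyhedral complex $\Gamma$. Li and Wu carried
this out when $D$ is smooth~\cite{LW}, and Maulik and Ranganathan did so for
subschemes of dimension at most one~\cite{MR}. Kennedy-Hunt constructed the
logarithmic Quot space in general and verified the valuative criteria~\cite{KH}.

Boundedness is harder than for Grothendieck's Quot scheme. The complex $\Gamma$ may
have arbitrarily many cells, and an ample line bundle on $X$ does not stay ample on
$X_\Gamma$. It was proved by Kennedy-Hunt and Ranganathan~\cite{KHR}. This paper
gives a simpler proof.

\subsection{Main results}
Fix an ample line bundle $H$ on $X$ and a coherent sheaf $\cE$ that is flat over
the Artin fan of $(X,D)$.

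\begin{maintheorem}[Boundedness~\cite{KHR}]\label{thm:A}
For every polynomial $P$, the space $\Quot_P(X|D,\cE)$ of logarithmic quotients of
$\cE$ with Hilbert polynomial $P$ is of finite type and proper. In particular, so
is each connected component of $\Quot(X|D,\cE)$.
\end{maintheorem}

We deduce this from two toric statements. A polyhedral decomposition $\Gamma$ of
$\RR^n$ defines a broken toric variety $Y_\Gamma$ with torus $T$. If $\Gamma$
refines the fan of $\PP^n$, this is an expansion of $\PP^n$ along its toric
boundary. A transverse quotient $\cF$ of $\cO^r$ on $Y_\Gamma$ has two invariants
at each $w\in\RR^n$. The {\it initial degeneration} $\ini_w\cF$ is the quotient of
$\cO_T^r$ that records $\cF$ on the orbit indexed by $w$. The {\it weight} $k(w)$
is the Euler characteristic of $\cF$ on the closure of that orbit.

\begin{maintheorem}[Descent]\label{thm:B}
Let $\Gamma'$ refine $\Gamma$, with induced map
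$\pi\colon Y_{\Gamma'}\to Y_\Gamma$, and let $\cF$ be a transverse quotient of
$\cO^r$ on $Y_{\Gamma'}$. If $\ini_w\cF$ is constant on each cell of $\Gamma$, then
$\pi_\star\cF$ is a transverse quotient of $\cO^r$ and
$\pi^\star\pi_\star\cF=\cF$.
\end{maintheorem}

\begin{maintheorem}[Bounded arrangements]\label{thm:C}
Given $n$, $r$ and $P$, there is a constant $C$ with the following property. Let
$\cF$ be a transverse quotient of $\cO^r$, with Hilbert polynomial $P$, on an
expansion of $\PP^n$ along its toric boundary. Then $|k|\leq C$, and $\ini_w\cF$ is
constant on the cells of an arrangement of at most $C$ hyperplanes $a\cdot w=c$,
where $a\in\ZZ^n$, $\|a\|\leq C$ and $c\in\QQ$.
\end{maintheorem}

Together they place all quotients with Hilbert polynomial $P$ on the fibers of one
projective family, where Grothendieck's theorem applies.

\subsection{Overview}
\subsubsection{The induction}
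Suppose an arrangement satisfies Theorem~\ref{thm:C} away from the cells of
$\Gamma$ of dimension at most $d$. On a $d$-cell where it fails, the weight is
strictly larger than the arrangement predicts. The excess weights form an effective
tropical $d$-cycle, balanced away from the $(d-1)$-skeleton of the arrangement.
Translating the fan of $\PP^n$ does not change the Hilbert polynomial, and this
bounds the degree of the cycle. A convexity argument then places the cycle in
boundedly many affine $d$-planes. We add hyperplanes cutting out these planes and
pass to $d-1$.

\subsubsection{Comparison with earlier work}
Much of the outline comes from~\cite{KHR}: the division into a descent theorem and
a finiteness theorem, the toric reduction by an embedding and Bertini's theorem,
the weights $k$, and the use of excess weights one dimension at a time. No result
of that paper is used. There are three simplifications.
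\begin{enumerate}[(i)]
\item Descent is proved in~\cite[Section~2]{KHR} for smooth subdivisions, one
blowup at a time, by auxiliary degenerations and a comparison of Hilbert
polynomials. Here it is a short rigidity argument. It needs no smoothness, so it
applies directly to arrangements.
\item The finiteness theorem of~\cite{KHR} concerns the canonical Gr\"obner
stratification~\cite{Car,KH}, whose strata need not be convex. We bound only an
arrangement that refines it. This removes piecewise linear spaces, coarsenings,
slicing, the incidence bounds, and the second induction on the ambient dimension.
\item The argument of~\cite{KHR} fixes a Hilbert polynomial for every stratum of
$(X,D)$. Translating the fan lets us work from $P$ alone.
\end{enumerate}

Other ideas are borrowed as follows. Viewing a transverse sheaf as a flat family on
the torus is due to Tevelev~\cite{Tev}, and Luxton and Qu proved a relative of
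Theorem~\ref{thm:B} for sch\"on varieties~\cite{LQ}. Lemma~\ref{lem:positive} is a
form of the positivity used by Li and Wu~\cite{LW}. Translating a fan generically
goes back to Fulton and Sturmfels~\cite{FS}, and bounding tropical cycles through
projections to Nishinou and Siebert~\cite{NS}.

\subsection{Roadmap}
Section~\ref{sec:prelim} recalls the definitions and the results we quote.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:descent}.
Section~\ref{sec:weights} establishes the properties of weights that are used in
Section~\ref{sec:finite} to prove Theorem~\ref{thm:C}. Section~\ref{sec:assemble}
deduces Theorem~\ref{thm:A}.

\subsection{Conventions and terminology}
We work over an algebraically closed field $\Bbbk$, with fine and saturated
logarithmic structures. A {\it decomposition} of a polyhedron is a finite rational
polyhedral complex with that support, none of whose members contains a line. An
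{\it arrangement} is a finite set of rational affine hyperplanes. The {\it cells}
of a decomposition, fan or arrangement are relatively open. We dilate all
polyhedral data without comment in order to clear denominators. This is a ramified
base change of the standard logarithmic point.

A quantity is {\it bounded} if it lies in a finite set that depends on the fixed
data but not on the quotient. An arrangement is bounded if the number of its
hyperplanes and their primitive normal vectors are bounded. Their positions are
unconstrained.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transverse sheaves on expansions}
The components $D_1,\ldots,D_\ell$ of $D$ define a smooth map
$X\to[\A^\ell/\Gm^\ell]$. Let $\Gamma$ be a decomposition of $\RR^\ell_{\geq0}$
with integer vertices and any recession fan. The cone over $\Gamma$ defines a toric
modification of $\A^\ell\times\A^1$, and hence a modification of $X\times\A^1$. The
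fiber of the latter over $0\in\A^1$ is the {\it expansion} $X_\Gamma$. It is a
logarithmic scheme over the standard logarithmic point.

Let $\mathsf B_\Gamma$ be the stack quotient of the toric fiber over $0$ by
$\Gm^{\ell+1}$. There is a smooth map $X_\Gamma\to\mathsf B_\Gamma$, and the
{\it strata} of $X_\Gamma$ are the preimages of the orbit closures. A coherent
sheaf $\cF$ on $X_\Gamma$ is {\it transverse} if it is flat over
$\mathsf B_\Gamma$. Flatness over the quotient of a single orbit is automatic, so
the local criterion for flatness gives
\begin{equation}\label{eq:tor}
\cF\text{ is transverse}\iff\Tor_1(\cF,\cO_W)=0\text{ for every stratum }W.
\end{equation}

\subsection{The logarithmic Quot space}\label{sec:quot}
A {\it family of expansions} over a logarithmic scheme $S$ is a logarithmic
modification of $X\times S$ that is flat over $S$ with reduced fibers. The space
$\Quot(X|D,\cE)$ parameterizes quotients of the pullback of $\cE$ to such families
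that are flat over $S$ and transverse on fibers. Two quotients are identified if
they agree on a common modification. After dilation, each standard logarithmic
point of this space is represented on some $X_\Gamma$, since any subdivision of
cones is refined by an arrangement. The Hilbert polynomial
$\chi(X_\Gamma,\cF\otimes H^m)$ is independent of the representative, by (T1)
below, and is locally constant. Thus $\Quot_P(X|D,\cE)$ is open and closed.

As in~\cite{KHR}, we take the foundations from~\cite[Theorems~A and~B]{KH}. The
space has {\it models}
\[
\mathsf Q\to\Quot(X|D,\cE).
\]
Here $\mathsf Q$ is a Deligne--Mumford stack with logarithmic structure, locally of
finite type, and the map becomes a logarithmic modification after base change to a
logarithmic scheme. Each model is separated and satisfies the valuative criterion
for universal closedness. Theorem~\ref{thm:A} asserts that the preimage
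$\mathsf Q_P$ of $\Quot_P(X|D,\cE)$ in any model is of finite type and proper. What
remains to be proved is therefore that $\mathsf Q_P$ is quasi-compact.

\subsection{A toric toolbox}
Let $T=\Gm^n$ and $N=\ZZ^n$. The cone over a decomposition $\Gamma$ of $\RR^n$
defines a toric variety $\mathcal Y_\Gamma\to\A^1$ with reduced special fiber
$Y_\Gamma$. If $\Gamma$ is a fan, then $Y_\Gamma$ is its usual toric variety. A
cell $\gamma$ has a lattice of directions $N_\gamma\subset N$, a subtorus
$T_\gamma$, and a distinguished point $x_\gamma\in Y_\Gamma$ with stabilizer
$T_\gamma$. The closure $Y_\gamma$ of its orbit is the toric variety of the star of
$\gamma$ in $N/N_\gamma$.

The tori $T$ and $T\times\Gm$ have the same orbits on $Y_\Gamma$. By the criterion
\eqref{eq:tor}, transversality is therefore the same as flatness over
$[Y_\Gamma/T]$. Writing $\act\colon T\times Y_\Gamma\to Y_\Gamma$ for the action,
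it says that
\[
\act^\star\cF\text{ is flat over the second factor of }T\times Y_\Gamma.
\]
Consequently a transverse sheaf has no higher Tor with equivariant sheaves. Its
pullback along an equivariant map is transverse and equals its derived pullback. On
a toric variety it has no sections supported on the boundary, so a transverse
quotient is determined by its restriction to $T$.

We use three standard facts.
\begin{enumerate}
\item[(T1)] If a proper toric morphism $f$ is surjective on cocharacter lattices,
then $Rf_\star\cO=\cO$, by the vanishing theorem of~\cite[Section~3.5]{Ful}.
Restricting to special fibers, the same holds for $Y_{\Gamma'}\to Y_\Gamma$ and
$X_{\Gamma'}\to X_\Gamma$. By the projection formula, pullback along these maps
preserves the Euler characteristic of transverse sheaves and perfect complexes.
\item[(T2)] The Grothendieck group of a smooth toric variety is spanned by the
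structure sheaves of its strata, by the localization sequence. For a line bundle
$L$, the class $[L]-[\cO]$ has rank zero, so it is a combination of boundary
strata.
\item[(T3)] After dilation, $\Gamma$ has a refinement $\Gamma'$ such that
$\mathcal Y_{\Gamma'}$ is smooth and $Y_{\Gamma'}$ is a reduced simple normal
crossings divisor~\cite[Proposition~2.3]{HK}.
\end{enumerate}

Let $\varphi\colon\RR^n\to\RR$ be continuous and integral affine on each cell of
$\Gamma$. Its linear extension to the cone over $\Gamma$ defines a toric Cartier
divisor on $\mathcal Y_\Gamma$, with coefficient $\varphi(v)$ along $Y_v$ for each
vertex $v$. We write $\cO(\varphi)$ for the resulting line bundle on $Y_\Gamma$.
The pullback of $\cO_{\PP^n}(1)$ is $\cO(h)$, where
\[
h(w)=\max(0,-w_1,\ldots,-w_n).
\]
For such a function $\varphi$, and for a function $g$ that is constant on cells,
the {\it germs} at $w$ are
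\[
\varphi_w(u)=\frac{\varphi(w+\epsilon u)-\varphi(w)}{\epsilon},\qquad
g_w(u)=g(w+\epsilon u)\qquad(0<\epsilon\ll1).
\]

\section{Descent for transverse quotients}\label{sec:descent}

In this section we define initial degenerations and prove Theorem~\ref{thm:B}.

\subsection{Initial degenerations}\label{sec:initial}
Let $\cF$ be a transverse quotient of $\cO^r$ on $Y_\Gamma$, and let $w$ lie in the
cell $\gamma$. Define
\[
\ini_w\cF=(\act^\star\cF)|_{T\times\{x_\gamma\}},\qquad
k(w)=\chi(\cF|_{Y_\gamma}).
\]
The first is a $T_\gamma$-invariant quotient of $\cO_T^r$, and is unchanged by
pulling $\cF$ back to a refinement of $\Gamma$.

Choose a smooth complete fan $\Sigma$ in $\RR^n$ that maps to the star of $\gamma$,
and let $\cF^w$ be the pullback of $\cF$ along $Y_\Sigma\to Y_\gamma$. It is
transverse, and
\begin{equation}\label{eq:local}
\cF^w|_T=\ini_w\cF,\qquad \ini_u\cF^w=\ini_{w+\epsilon u}\cF,\qquad
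\chi(\cF^w)=k(w).
\end{equation}
The first equality determines $\cF^w$, and one fan $\Sigma$ can serve for any two
cells. Hence $\ini_w\cF$ determines both $k(w)$ and $\ini_{w+\epsilon u}\cF$ for
every $u$.

\subsection{Proof of Theorem~\ref{thm:B}}
Put $V=\Bbbk[T]^r$. Since $T$ is affine, we may regard $\act^\star\cF$ as a flat
quasi-coherent quotient $M'$ of $V\otimes\cO$ on $Y_{\Gamma'}$. By flat base
change, $M=\pi_\star M'$ corresponds in the same way to $\act^\star\pi_\star\cF$.

Fix a closed point $y=t\cdot x_\sigma$ of $Y_\Gamma$, with ideal $\fm$. The closed
points above $y$ are the points $tt'\cdot x_\gamma$ with $\gamma\subset\sigma$ and
$t'\in T_\sigma$. The common initial degeneration on $\sigma$ is
$T_\sigma$-invariant, because some $\gamma$ is open in $\sigma$. So the fibers of
$M'$ at all of these points are the same quotient $V\twoheadrightarrow Q$.

A $\Bbbk$-linear splitting $Q\to V$ gives a map $Q\otimes\cO\to M'$. A flat family
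of quotients over a reduced base is determined by its closed fibers, so this map is
an isomorphism on the reduced fiber of $\pi$ over $y$. As $M'$ is flat, it is an
isomorphism on each nilpotent thickening $Z_j$, defined by the ideal
$\fm^j\cO_{Y_{\Gamma'}}$. Therefore
\[
Q\otimes H^0(Z_j,\cO)\xrightarrow{\ \sim\ }H^0(Z_j,M'|_{Z_j}).
\]
We apply the theorem on formal functions~\cite[4.1.7]{EGA} to $\pi$ and to
$\mathrm{id}_T\times\pi$. It says that the inverse systems $\{H^0(Z_j,\cO)\}$ and
$\{H^0(Z_j,M'|_{Z_j})\}$ are pro-isomorphic to $\{\cO/\fm^j\}$ and $\{M/\fm^jM\}$;
here we use $\pi_\star\cO=\cO$. Thus $\{Q\otimes\cO/\fm^j\}\to\{M/\fm^jM\}$ is a
pro-isomorphism. Tensoring with $\cO/\fm^i$ makes both systems eventually constant,
and so
\[
Q\otimes\cO/\fm^i\xrightarrow{\ \sim\ }M/\fm^iM\qquad\text{for all }i.
\]
This holds at every closed point $y$. By the local criterion, $M$ is flat. By
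Nakayama's lemma on $T\times Y_\Gamma$, it is a quotient of $V\otimes\cO$. Finally
$\pi^\star M\to M'$ is a surjection of flat families that is bijective on closed
fibers, so it is an isomorphism. \qed

\section{Weights and positivity}\label{sec:weights}

We show how the weights compute Euler characteristics of twists, and then prove two
inequalities for them.

\subsection{Grothendieck weights}
Let $\Sigma$ be a smooth complete fan in $\RR^n$. A class $\alpha\in K(Y_\Sigma)$
defines a function
\[
g\colon\RR^n\to\ZZ,\qquad g(u)=\chi(\alpha|_{Y_\sigma})\ \text{ for }u\in\sigma.
\]
Following Shah~\cite{Shah}, we call such a function a {\it Grothendieck weight}. By
(T1) it is unchanged when $\alpha$ is pulled back to a refinement, so these
functions form a group. For an integral piecewise linear function $\varphi$ on a
sufficiently fine $\Sigma$, set
\[
\langle g,\varphi\rangle=\chi(\alpha\otimes\cO(\varphi)).
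\]
By (T2) this depends only on $g$ and $\varphi$. It is additive in $g$.

We need two examples. For $w\in\gamma$, the germ $k_w$ is the Grothendieck weight
of $\cF^w$, and by (T1)
\begin{equation}\label{eq:pairing}
\langle k_w,\varphi_w\rangle=\chi(\cF|_{Y_\gamma}\otimes\cO(\varphi)).
\end{equation}
The indicator function $\one_{N_\gamma}$ of $N_\gamma\otimes\RR$ is the
Grothendieck weight of the structure sheaf of the closure of $T_\gamma$, as one
sees on a product fan.

A function $\mu$ on the $d$-cells of a decomposition is {\it balanced} at a
$(d-1)$-cell $\tau$ if
\[
\sum_\gamma\mu(\gamma)\,v_{\gamma/\tau}=0\quad\text{in }N/N_\tau.
\]
The sum is over the $d$-cells adjacent to $\tau$, and $v_{\gamma/\tau}$ is the
primitive vector pointing into $\gamma$.

\begin{lemma}\label{lem:balance}
A Grothendieck weight $g$ that vanishes on all cones of dimension greater than $d$
is balanced at every $(d-1)$-dimensional cone $\tau$.
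\end{lemma}

\begin{proof}
Let $Y_\sigma$ be a boundary divisor of $Y_\tau$. By (T2) and the hypothesis,
$\chi(\alpha|_{Y_\sigma}\otimes L)=g(\sigma)$ for every line bundle $L$. So
twisting $\alpha|_{Y_\tau}$ by a divisor $\sum a_\sigma Y_\sigma$ changes its Euler
characteristic by $\sum a_\sigma g(\sigma)$. For the divisor of a character the
change is zero, and this is the balancing condition.
\end{proof}

\subsection{Euler characteristics from weights}
For a function $g$ that is constant on the cells of a decomposition of $\RR^n$,
define the usual Euler integral
\[
\int g=\sum_{\overline\gamma\text{ compact}}(-1)^{\dim\gamma}g(\gamma).
\]
A nonempty closed convex polyhedron that is a union of cells deformation retracts
onto the union of its compact closed cells, so its indicator function has integral
$1$. Such functions span, so the integral is unchanged by refinement.

\begin{proposition}\label{prop:euler}
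Let $\cF$ be a transverse quotient on $Y_\Gamma$, and let $\varphi$ be continuous
and integral affine on cells. Then
\[
\chi(\cF\otimes\cO(\varphi))=\int\langle k_w,\varphi_w\rangle.
\]
This number is the same for $\varphi$ and $\varphi'$ whenever
$\sup|\varphi-\varphi'|<\infty$.
\end{proposition}

\begin{proof}
By (T1) and (T3), we may assume that $\mathcal Y_\Gamma$ is smooth. The
intersections of components of $Y_\Gamma$ are then the $Y_\gamma$ with
$\overline\gamma$ compact, and they give a resolution
\[
0\to\cO_{Y_\Gamma}\to\bigoplus_{\dim\gamma=0}\cO_{Y_\gamma}\to
\bigoplus_{\dim\gamma=1}\cO_{Y_\gamma}\to\cdots.
\]
It stays exact after tensoring with $\cF\otimes\cO(\varphi)$, and
\eqref{eq:pairing} gives the formula.

If $\sup|\varphi-\varphi'|<\infty$, the two divisors differ by a combination of
components of $Y_\Gamma$. It is therefore enough to twist by $-A$, where $A$ is one
component. Write $Y_\Gamma=A+B$. This divisor is principal, so there are exact
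sequences
\[
0\to\cO_B(-A)\to\cO_{Y_\Gamma}\to\cO_A\to0,\qquad
0\to\cO_A\to\cO_{Y_\Gamma}(-A)\to\cO_B(-A)\to0.
\]
They have the same outer terms, and they stay exact after tensoring with
$\cF\otimes\cO(\varphi)$.
\end{proof}

\subsection{Two inequalities}
Let $Y$ be a smooth projective toric variety.

\begin{lemma}\label{lem:lower}
Suppose $\dim Y>0$. The transverse quotients of $\cO_Y^r$ with prescribed weights
on the nonzero cones have Euler characteristic bounded below.
\end{lemma}

\begin{proof}
By (T2), their Hilbert polynomials differ by constants. Let $P_0$ be one of them.
Suppose that $\cO^r/\cK$ has Hilbert polynomial $P_0-j$, with $j>0$ and $\cK\neq0$.
Choose $\cK'\subset\cK$ of colength $j$. Then $\cO^r/\cK'$ has Hilbert polynomial
$P_0$ and at least $j$ independent sections. Grothendieck's Quot scheme for $P_0$
is of finite type, so this bounds $j$.
\end{proof}

\begin{lemma}\label{lem:positive}
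Let $\cG$ be a transverse quotient of $\cO^r$ on $\PP^1\times Y$, with fibers
$\cG_0$ and $\cG_\infty$ over $0$ and $\infty$. Suppose that
$\chi(\cG|_{\PP^1\times W})=\chi(\cG_0|_W)$ for every boundary stratum $W$ of $Y$.
Then
\[
\chi(\cG)\geq\chi(\cG_0)=\chi(\cG_\infty),
\]
and equality implies that $\cG$ is pulled back from $Y$ as a quotient.
\end{lemma}

\begin{proof}
Let $\cG(-1)$ be the twist by $\cO_{\PP^1}(-1)$. Both fibers have class
$[\cG]-[\cG(-1)]$, so they have the same Euler characteristic. By the hypothesis
and (T2),
\[
\chi(\cG)-\chi(\cG_0)=\chi(\cG(-1)\otimes L)
\]
for every line bundle $L$ on $Y$. Let $p$ be the projection to $\PP^1$ and write
$\cG=\cO^r/\cK$. Take $L$ so ample that $\cK\otimes L$ is generated by
$p_\star(\cK\otimes L)$, and neither $\cK\otimes L$ nor $\cG\otimes L$ has higher
direct images. Then $\cQ=p_\star(\cG\otimes L)$ is a quotient of the trivial bundle
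with fiber $H^0(L)^r$, and
\[
\chi(\cG)-\chi(\cG_0)=\chi(\cQ(-1))=h^0(\cQ(-1))\geq0.
\]
If this vanishes, then $\cQ$ is a trivial bundle. In that case
$p_\star(\cK\otimes L)$ is a constant subbundle, so $\cK$ is pulled back from $Y$.
\end{proof}

\section{Finiteness for initial degenerations}\label{sec:finite}

We prove Theorem~\ref{thm:C}, beginning with its combinatorial ingredient.

\subsection{Effective cycles}
For $I\subset\{1,\ldots,n\}$, let $p_I\colon\RR^n\to\RR^I$ be the projection. If
$\gamma$ is a cell of dimension $|I|$, let $\Delta_I(\gamma)$ be the absolute value
of the determinant of $p_I\colon N_\gamma\to\ZZ^I$. The empty determinant is $1$.

\begin{lemma}\label{lem:cycle}
Let $0\leq d<n$, and let $\mu$ assign nonnegative integers to the $d$-cells of a
decomposition of $\RR^n$. Suppose that:
\begin{enumerate}[(i)]
\item $\mu$ is balanced at every $(d-1)$-cell, except for those contained in a
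union of at most $C$ affine $(d-1)$-planes;
\item for each $I$ of size $d$ and general $y\in\RR^I$,
\[
\sum_{\gamma\,:\,y\in p_I(\gamma)}\mu(\gamma)\Delta_I(\gamma)\leq C.
\]
\end{enumerate}
Then there is an arrangement, bounded in terms of $n$ and $C$, such that the affine
span of each cell with $\mu(\gamma)>0$ is an intersection of its hyperplanes.
\end{lemma}

\begin{proof}
Discard the cells with $\mu(\gamma)=0$. Fix $J$ of size $d+1$ and put $p=p_J$.
Using a basis $u_1,\ldots,u_d$ of $N_\gamma$, define $a_\gamma\in\ZZ^J$ up to sign
by
\[
a_\gamma\cdot x=\det(pu_1,\ldots,pu_d,x).
\]
This vector is normal to $p(\gamma)$. Its $j$th entry has absolute value
$\Delta_{J\setminus j}(\gamma)$, which is at most $C$ by (ii). When
$a_\gamma\neq0$, call the hyperplane spanned by $p(\gamma)$ a {\it wall}.

It suffices to bound the number of walls for each $J$, and to take their preimages
in $\RR^n$. Indeed, given $\gamma$, choose $I$ with $\Delta_I(\gamma)\neq0$. Its
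walls for the sets $J=I\cup\{j\}$ express each $w_j$ with $j\notin I$ in terms of
$p_I(w)$, so they cut out its span.

Define $\nu\colon\RR^J\to\ZZ^J$ by taking weighted sums of indicator functions of
prisms:
\[
\nu_j=\sum_\gamma\mu(\gamma)\,\Delta_{J\setminus j}(\gamma)\,
\one_{p(\gamma)+\RR_{\geq0}e_j}.
\]
Away from finitely many hyperplanes $\nu$ is locally constant, and by (ii) it takes
values in $\{0,\ldots,C\}^J$. For each exceptional plane $L$ in (i) and each
$j\in J$, choose a hyperplane containing $p(L)+\RR e_j$. These hyperplanes, at most
$C(d+1)$ in number, cut $\RR^J$ into boundedly many convex {\it chambers}.

Follow $\nu$ along a general segment from $y$ to $y'$ inside one chamber. The
segment can cross a prism through a side or through its bottom.

A side has the form $p(\tau)+\RR_{\geq0}e_j$, where $\tau$ is a $(d-1)$-cell. If
the segment meets it, then $\mu$ is balanced at $\tau$, by the choice of chambers.
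Taking determinants in $\RR^{J\setminus j}$ against a basis of $N_\tau$ gives a
linear form $\lambda$ on $N/N_\tau$. The prism of a cell $\gamma$ adjacent to
$\tau$ has coefficient $\mu(\gamma)|\lambda(v_{\gamma/\tau})|$, and the sign of
$\lambda(v_{\gamma/\tau})$ determines whether the segment enters or leaves it. By
balancing, these contributions cancel.

At a bottom $p(\gamma)$, choose the sign of $a_\gamma$ so that
$a_\gamma\cdot(y'-y)>0$. The segment enters the $j$th prism if the $j$th entry of
$a_\gamma$ is positive, and leaves it if that entry is negative. So this bottom
contributes $\mu(\gamma)a_\gamma$ to $\nu(y')-\nu(y)$. Summing, we find
\begin{equation}\label{eq:monotone}
(\nu(y')-\nu(y))\cdot(y'-y)\geq0.
\end{equation}

Now take a wall that is not one of the chosen hyperplanes, and a general point $z$
of a set $p(\gamma)$ spanning it. Record the chamber containing $z$, and the values
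$\xi$ and $\xi'$ of $\nu$ on the two sides of $z$. By the calculation above,
$\xi'-\xi$ is a nonzero normal vector to the wall. Suppose a point $\tilde z$ of a
second wall gives the same record. Applying \eqref{eq:monotone} to points near $z$
and $\tilde z$, in both orders, gives
\[
(\xi'-\xi)\cdot(\tilde z-z)\geq0\quad\text{and}\quad
(\xi'-\xi)\cdot(z-\tilde z)\geq0.
\]
So the two walls coincide. There are boundedly many records, and hence boundedly
many walls.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Let $\cF$ be given on $Y_\Gamma$. Call $w$ {\it regular} for an arrangement $\cA$
if the initial degeneration is constant near $w$ within the cell of $\cA$
containing $w$. We prove the following by descending induction on $d$.

\begin{itemize}
\item[$(\ast_d)$] There is a bounded arrangement $\cA$ such that, after refining
$\Gamma$, every point $w$ in a cell of $\Gamma$ of dimension greater than $d$ is
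regular and has bounded weight $k(w)$.
\end{itemize}

The property persists when we refine $\Gamma$ or enlarge $\cA$. The empty
arrangement satisfies $(\ast_{n-1})$, because $0\leq k\leq r$ on open cells. The
theorem is $(\ast_{-1})$, because cells are connected. So assume $(\ast_d)$ with
$0\leq d<n$, and assume that $\Gamma$ refines $\cA$.

\medskip
\noindent{\bf Step 1: the excess is positive.}
We construct a function $b$ with bounded integer values, constant on the cells of
$\cA$, such that $\mu=k-b$ has these properties:
\begin{enumerate}[(a)]
\item $\mu=0$ on the cells of $\Gamma$ of dimension greater than $d$;
\item $\mu\geq0$ on the $d$-cells of $\Gamma$, and the points of a $d$-cell with
$\mu=0$ are regular.
\end{enumerate}
Put $b=0$ on the cells of $\cA$ of dimension less than $d$.

Let $w$ lie in a $d$-cell $\gamma$ of $\Gamma$, and let $\sigma$ be the cell of
$\cA$ containing $\gamma$. The hyperplanes of $\cA$ through $\gamma$ define a
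linear arrangement in $(N/N_\gamma)\otimes\RR$. Let $\Sigma$ be any smooth
projective fan refining it. By $(\ast_d)$, the initial degenerations of
$\cF|_{Y_\gamma}$ are locally constant along the cells of this linear arrangement,
away from the origin. They are therefore constant on each cell of $\Sigma$. Pull
back to a common refinement of $\Sigma$ and the star of $\gamma$, and apply
Theorem~\ref{thm:B}. We obtain a transverse quotient $\cG$ on $Y_\Sigma$ with the
same initial degenerations and weights as $\cF|_{Y_\gamma}$.

Suppose $\dim\sigma=d$. Then $\gamma$ is open in $\sigma$, so $w$ is regular. The
fan $\Sigma$ can be taken from a fixed finite list, and the weights of $\cG$ on
nonzero cones are bounded. Lemma~\ref{lem:lower} gives a uniform lower bound for
$k(w)=\chi(\cG)$. Let $b(\sigma)$ be this lower bound.

Suppose $\dim\sigma>d$, and let $v\in N_\sigma/N_\gamma$ be primitive. The linear
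arrangement is invariant under translation by $v$. So we may take
$Y_\Sigma=\PP^1\times Y$, with $\PP^1$ in the direction $v$. For a nonzero cone
$\delta$ of the fan of $Y$, the connected set $\RR v+\delta$ avoids the origin and
lies in one cell of the arrangement, so the weight is constant on it. Thus
Lemma~\ref{lem:positive} applies, and
\begin{equation}\label{eq:excess}
k(w)\geq k(w+\epsilon v)=k(w-\epsilon v),
\end{equation}
with equality only if $\ini_{w+\epsilon v}\cF=\ini_w\cF$.

Now let $\sigma$ be any cell of $\cA$ of dimension greater than $d$. Off the
$d$-skeleton of $\Gamma$, the function $k$ is locally constant on $\sigma$. A
general rational segment in $\sigma$ meets this skeleton in finitely many points,
all in $d$-cells, and by \eqref{eq:excess} the values of $k$ on the two sides of
such a point agree. So $k$ takes a single, bounded, value on $\sigma$ off the
$d$-skeleton. Let $b(\sigma)$ be this value. Then (a) holds, and (b) follows from
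\eqref{eq:excess} as $v$ varies.

\medskip
\noindent{\bf Step 2: the excess is balanced.}
If $w$ lies in a cell $\gamma$ of $\Gamma$ of dimension at least $d$, then (a) gives
\begin{equation}\label{eq:germ}
k_w=b_w+\mu(\gamma)\one_{N_\gamma}.
\end{equation}
So $b_w$ is a Grothendieck weight. The germ $b_w$ depends only on the cell of $\cA$
containing $w$. It is therefore a Grothendieck weight for every $w$ outside the
$(d-1)$-skeleton of $\cA$, and so is $\mu_w=k_w-b_w$. By (a) and
Lemma~\ref{lem:balance}, $\mu$ is balanced outside that skeleton. This is
hypothesis (i) of Lemma~\ref{lem:cycle}.

\medskip
\noindent{\bf Step 3: the excess has bounded degree.}
Take a general $c\in\QQ^n$ and put $\varphi(w)=h(w-c)$. Since
$\sup|\varphi-h|<\infty$, Proposition~\ref{prop:euler}, applied on a refinement of
$\Gamma$, gives
\begin{equation}\label{eq:P}
P(m)=\int\langle k_w,m\varphi_w\rangle.
\end{equation}
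We compare the coefficients of $m^d/d!$, which we denote by $[\,\cdot\,]_d$.

Let $\delta(w)$ be the cell of the fan of $\PP^n$ containing $w-c$, and let $j$ be
its codimension. The bundle $\cO(\varphi_w)$ is pulled back from $\cO_{\PP^j}(1)$
along the toric map given by $N\to N/N_{\delta(w)}$. By the projection formula,
$\langle k_w,m\varphi_w\rangle$ is a polynomial in $m$ of degree at most $j$. Hence
only the set $\Lambda$ of points with $j\geq d$ contributes to $[P]_d$.

Since $c$ is general, $\Lambda$ misses the cells of $\Gamma$ of dimension less than
$d$. It meets each $d$-cell $\gamma$ transversely, in finitely many points with
$j=d$. At such a point, $[\langle\one_{N_\gamma},m\varphi_w\rangle]_d$ is the
degree of $T_\gamma\to T/T_{\delta(w)}$, which is the index of
$N_\gamma+N_{\delta(w)}$ in $N$. Substituting \eqref{eq:germ} into \eqref{eq:P}
gives
\begin{equation}\label{eq:degree}
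[P]_d=\int\one_\Lambda\cdot[\langle b_w,m\varphi_w\rangle]_d
\;+\sum_{\dim\gamma=d}\ \sum_{w\in\gamma\cap\Lambda}
\mu(\gamma)\,[N:N_\gamma+N_{\delta(w)}].
\end{equation}
The germs $b_w$ and $\varphi_w$ lie in fixed finite sets. They are constant on the
cells of the bounded arrangement obtained by adding to $\cA$ the hyperplanes
$w_i=c_i$ and $w_i-w_{i'}=c_i-c_{i'}$. So the integral in \eqref{eq:degree} is
bounded, and therefore so is the sum, uniformly in $c$. Its terms are nonnegative
by (b).

Given $I$ of size $d$ and a general $y\in\QQ^I$, choose $c$ with $p_I(c)=y$ and
with its other coordinates very negative. Then the finitely many points of
$d$-cells above $y$ all lie in $c+\sum_{i\notin I}\RR_{>0}e_i$. Each contributes
$\mu(\gamma)\Delta_I(\gamma)$ to the sum. This proves hypothesis (ii) of
Lemma~\ref{lem:cycle}.

\medskip
\noindent{\bf Step 4: enlarging the arrangement.}
Add the hyperplanes given by Lemma~\ref{lem:cycle} to $\cA$. Let $w$ lie in a
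$d$-cell $\gamma$. If $\mu(\gamma)=0$, then $w$ was already regular. If
$\mu(\gamma)>0$, then the new cell of $w$ lies in the affine span of $\gamma$. As
$\gamma$ is open in its span, $w$ is now regular. Finally, hypothesis (ii) bounds
$\mu(\gamma)$, so $k(w)=b(w)+\mu(\gamma)$ is bounded. This proves $(\ast_{d-1})$.
\qed

\section{Assembling a bounded family}\label{sec:assemble}

We return to $(X,D)$ and prove Theorem~\ref{thm:A}. We may assume $\dim X>0$.
Replace $H$ by a power and twist $\cE$, so that $H$ and all $H(-D_i)$ are very
ample and there is a surjection $\cO_X^r\twoheadrightarrow\cE$. This changes $P$ by
a fixed substitution.

\subsection{From the toric case to the general case}
Given $a_1,\ldots,a_s\in\ZZ^\ell$ and $c\in\QQ^s$, let $\Gamma_c$ be the
decomposition of $\RR^\ell_{\geq0}$ cut out by the hyperplanes $a_j\cdot w=c_j$.
The function
\[
\varphi_c(w)=\sum_j|a_j\cdot w-c_j|
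\]
defines a line bundle $\cO(\varphi_c)$ on $X_{\Gamma_c}$, pulled back from
$\mathsf B_{\Gamma_c}$.

\begin{proposition}\label{prop:general}
There is a list $a_1,\ldots,a_s$ with the following property. After dilation, every
transverse quotient $\cF$ of $\cE$ on an expansion $X_\Gamma$, with Hilbert
polynomial $P$, is equivalent to a transverse quotient $\cG$ on some
$X_{\Gamma_c}$. For each fixed $q$, only finitely many polynomials
\[
m\mapsto\chi\big(\cG\otimes(H^q\otimes\cO(\varphi_c))^m\big)
\]
occur.
\end{proposition}

\begin{proof}
Put $V_0=H^0(H)$ and $V_i=H^0(H(-D_i))$. The sum map $\bigoplus_{i\geq0}V_i\to
H^0(H)$ embeds $X$ in a projective space $\PP^n$. For $i\geq1$, the linear subspace
cut out by $V_i$ meets $X$ in the scheme $D_i$. These subspaces are transverse to
one another. Let $Z$ be the blowup of $\PP^n$ along all of them. Then $X$ embeds in
$Z$, and the exceptional divisors $E_i$ restrict to the $D_i$. So $X_\Gamma$ embeds,
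over $\mathsf B_\Gamma$, in the expansion $Z_\Gamma$ of $Z$ along $\sum E_i$.

Any choice of bases of the $V_i$ identifies $Z$ with one fixed smooth toric
variety. The rays of the $E_i$ span a cone $\RR^\ell_{\geq0}$ of its fan. Let
$\rho\colon\RR^n\to\RR^\ell_{\geq0}$ be the retraction that is linear on cones and
kills the other rays. Then $Z_\Gamma=Y_{\widetilde\Gamma}$, where
$\widetilde\Gamma$ is obtained by subdividing the fan along the preimage of
$\Gamma$ under $\rho$. Its cells have the form $\gamma+\delta$, with $\gamma$ a
cell of $\Gamma$ and $\delta$ spanned by nonexceptional rays.

Each $V_i$ is a basepoint free linear system on $X_\Gamma$. Choose the basis
vectors one at a time, and generally. Each is then a nonzerodivisor on the
restriction of $\cF$ to any intersection of a stratum with divisors chosen earlier.
By Koszul complexes, $\Tor_1(\cF,\cO_W)=0$ for every toric stratum $W$ of
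$Y_{\widetilde\Gamma}$. So $\cF$ is a transverse quotient of $\cO^r$ on a toric
expansion of $\PP^n$, with Hilbert polynomial $P$.

Apply Theorem~\ref{thm:C} and restrict the arrangement to $\RR^\ell_{\geq0}$. Let
$a_1,\ldots,a_s$ list all normal vectors that can occur, each repeated $C$ times.
Then $\ini_w\cF$ is constant on the cells of some $\Gamma_c$, and we may assume
that $\Gamma$ refines $\Gamma_c$. For $w\in\gamma$ and $u\in\delta$ as above, we
have
\[
\ini_{w+u}\cF=\ini_{w+\epsilon u}\cF.
\]
This is independent of $u\in\delta$, and by Section~\ref{sec:initial} it is
determined by $\ini_w\cF$. So the initial degenerations are constant on the cells
of $\widetilde\Gamma_c$.

By Theorem~\ref{thm:B}, $\cF$ is pulled back from the transverse quotient
$\cG=\pi_\star\cF$ on $Z_{\Gamma_c}$. The kernel of $\cO_Z^r\to\cE$ maps to zero in
$\cF$, and hence in $\cG$. So $\cG$ is a quotient of the pullback of $\cE$ to
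$X_{\Gamma_c}$. It is flat over $\mathsf B_{\Gamma_c}$ by \eqref{eq:tor}.

By Proposition~\ref{prop:euler}, the polynomial in the statement is
$\int\langle k_w,m\psi_w\rangle$, where $\psi=qh+\varphi_c\circ\rho$. By
Theorem~\ref{thm:C} and the form of $\psi$, the germs $k_w$ and $\psi_w$ lie in
fixed finite sets and are constant on the cells of a bounded arrangement. So
finitely many polynomials occur.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We first put the expansions $X_{\Gamma_c}$ into one family. Regard $c$ as a
variable, so that the equations $a_j\cdot w=c_j$ cut $\RR^\ell_{\geq0}\times\RR^s$
into cones. Choose a smooth complete fan in $\RR^s$ such that the image of each of
these cones is a union of cones. Choose $e>0$ such that $\Gamma_c$ has integer
vertices for all $c\in e\ZZ^s$. Let $S$ be the toric variety of this fan, with
lattice $e\ZZ^s$. The equations subdivide the fan of $\A^\ell\times S$, and so
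define a logarithmic modification
\[
\mathcal X\to X\times S.
\]
Each cone of the subdivision maps onto a cone of $S$. It does so surjectively on
lattice points, since each of its fibers has a vertex. These are the criteria for
$\mathcal X\to S$ to be flat with reduced fibers~\cite[Sections~4 and~5]{AK}. Each
$c\in e\ZZ^s$ gives a standard logarithmic point of $S$, with fiber
$X_{\Gamma_c}$.

The function $\varphi(w,c)=\varphi_c(w)$ is strictly convex on the subdivision of
each cone of $\A^\ell\times S$. Thus $\cO(\varphi)$ is ample over $X\times S$, and
$H^q\otimes\cO(\varphi)$ is ample over $S$ for some $q$. Take Grothendieck's
relative Quot schemes of the pullback of $\cE$ to $\mathcal X/S$, for the finitely
many Hilbert polynomials in Proposition~\ref{prop:general}. Let $U$ be the locus in
their union where the quotient is transverse. It is open, because flatness is an
open condition and $\mathcal X$ is proper over $S$. Give $U$ the logarithmic
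structure pulled back from $S$. Then $U$ is of finite type, and its universal
quotient defines
\[
U\to\Quot(X|D,\cE).
\]
By Proposition~\ref{prop:general}, every standard logarithmic point of
$\Quot_P(X|D,\cE)$ lifts to $U$ after dilation.

Let $\mathsf Q$ be a model, and let $U'$ be its base change to $U$. This is a
logarithmic modification of $U$, so it is of finite type. Every $\Bbbk$-point of
$\mathsf Q_P$ underlies a standard logarithmic point, and so lies in the image of
$U'$. Hence finitely many quasi-compact opens contain all $\Bbbk$-points of
$\mathsf Q_P$. Since $\mathsf Q_P$ is locally of finite type, these opens cover it.
So $\mathsf Q_P$ is of finite type, and it is proper by Section~\ref{sec:quot}.
Each connected component has constant Hilbert polynomial, and is therefore closed
in some $\mathsf Q_P$. \qed

\end{document}
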